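\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\EAR}{\textsc{ExpandingApprovals}}

\title{\bf The Metric Distortion of Proportional Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multiwinner voting when $n$ agents and a set of alternatives lie in an unknown metric space, and a committee of size $k$ must be chosen from the agents' rankings. If an agent pays the sum of her distances to the members, constant distortion is possible, but the optimal committee may ignore minorities. If she pays the distance to her closest member, the distortion is unbounded. We determine where the boundary between these outcomes lies among all Thiele costs, which multiply the distance to the $q$-th closest member by the $q$-th term of a non-increasing sequence $w$. We characterize the sequences that admit constant distortion, and show that one proportional rule, which does not know $w$, achieves it for all of them. For the harmonic weights of Proportional Approval Voting, its distortion is at most $14$. Whenever $w_q/w_{2q}$ is bounded, we give a formula for the optimal distortion up to a constant factor, and the same rule attains it, even against randomized rules. For $w_q=q^{-\gamma}$, the threshold falls exactly at proportionality: the optimal distortion is constant when $\gamma\le 1$, and $\Theta(\min\{n,k\}^{(\gamma-1)^2/\gamma})$ when $\gamma>1$.
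\end{abstract}

\section{Introduction}\label{sec:intro}

A voting rule sees how the agents order the alternatives, but not how strongly they feel about them. The \emph{distortion} of \citet{PR06} measures what this costs in the worst case. In the metric version of \citet{ABEPS18}, agents and alternatives are points of a metric space, each agent ranks the alternatives by distance, and the rule tries to minimize the total cost of the agents. For a single winner, the best deterministic distortion is $3$~\citep{GHS20}.

When a committee of $k$ alternatives is elected, we must first say what it costs an agent. \citet{GHK18} add up her distances to all members, and show that single-winner guarantees carry over. This objective, however, gives every seat to a cohesive $51\%$ majority. \citet{CSV22} raised this objection and proposed to use the distance to the $q$-th closest member instead. They proved that the optimal distortion is constant for $q>k/2$, linear in the number of agents for $k/3<q\le k/2$, and unbounded for $q\le k/3$. Their constant regime is precisely the one in which a committee cannot serve two separated groups at once. These results leave the impression that rankings are good enough for majoritarian objectives only, although a main reason to elect several winners is to represent several groups.

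We examine this impression on the classical family of objectives that connects the sum to the closest member~\citep{Thiele95,SFL16}. Given weights $w_1\ge w_2\ge\dots\ge 0$, an agent pays $w_1$ times her distance to the closest member, plus $w_2$ times her distance to the second closest, and so on. The weights express an ideal of representation. Suppose that the agents form parties at distance $1$ from each other, each with $k$ alternatives at its own location. An optimal committee then awards the seats according to the $k$ largest products of a party size and a weight. For $w_q=q^{-\gamma}$ with $\gamma>0$, a party of size $p$ receives a number of seats roughly proportional to $p^{1/\gamma}$. Thus $\gamma<1$ favors large parties, $\gamma=1$ is the D'Hondt method of proportional representation~\citep{BLS18}, and $\gamma>1$ favors small parties, with $\gamma=2$ giving a square-root law. We ask:
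\begin{quote}
\emph{Which of these objectives can be approximated from rankings alone? How large is the distortion for the others, and which voting rule should be used?}
\end{quote}

\subsection{Our Contributions}\label{sec:contributions}

The answers are governed by an explicit quantity $\Gamma_{k,n}(w)$, defined in Section~\ref{sec:prelim}, which we call the \emph{minority premium}. It measures how much the objective can gain by giving a small group more than its share of the seats.

On the negative side, call $w$ \emph{doubling} if $w_q\le K w_{2q}$ for some constant $K$ and all $q$. We show that the distortion is unbounded if $w$ is not doubling, and is $\Omega(\Gamma_{k,n}(w))$ if it is. Both bounds hold for randomized rules.

On the positive side, we show that the \EAR{} rule of \citet{AL20} has distortion at most $7+14\,\Gamma_{k,n}(w)$ for every $w$. This rule is deterministic, runs in polynomial time, and does not take $w$ as input. Hence, a single rule is asymptotically optimal for all doubling sequences at once. The proof uses only a proportionality property of the committee, so it applies to any rule with this property.

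Together, these bounds show that a sequence admits constant distortion if and only if its minority premium is bounded. For $w_q=q^{-\gamma}$, the distortion is at most $14$ up to and including the proportional case $\gamma=1$, and polynomial as soon as $\gamma>1$. So rankings do support the representation of minorities in proportion to their size, but not according to any smaller power of it. Table~\ref{tab:results} lists the bounds. We determine orders of growth and not the best constants; in particular, we do not claim that $14$ is tight.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
Weights & Optimal distortion & Reference\\ \hline
$w_q=q^{-\gamma}$, $0\le\gamma\le 1$ & at most $14$ & Corollary~\ref{cor:constant}\\[4pt]
$w_q=q^{-\gamma}$, $\gamma>1$ & $\Theta\big(\min\{n,k\}^{(\gamma-1)^2/\gamma}\big)$ & Theorem~\ref{thm:power}\\[4pt]
any doubling sequence & $\Theta(\Gamma_{k,n}(w))$ & Theorem~\ref{thm:main}\\[4pt]
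any other sequence & unbounded in $k$ & Theorem~\ref{thm:nondoubling}\\ \hline
\end{tabular}
\caption{Our results. All upper bounds are attained by the same deterministic rule, and all lower bounds hold for randomized rules.}
\label{tab:results}
\end{table}

\subsection{Related Work}\label{sec:related}

Our starting point is the work of \citet{CSV22}. Their main open question, on efficient deterministic rules for $q>k/2$, was answered by \citet{KK22}, who obtain distortion $3$ in polynomial time. Their impossibility for the closest member has been bypassed by asking for some distances or electing additional members~\citep{BCFRSS24,PS25}, and by comparing the committee with the best single alternative~\citep{Ban26,Pet26}. We use rankings only, elect exactly $k$ members, and compare with the best committee of the same size. For one winner, the optimal randomized distortion is now confined to a narrow interval~\citep{CR22,CFHRWY26}; our results do not narrow it further.

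Closest in technique are the works of \citet{KKK24} and \citet{KP24}. They show that \EAR{} gives metric guarantees to each group of agents, relative to the number of seats that the group is entitled to. Lemma~\ref{lem:pjr} below is a known property of this rule~\citep{AL20,BP23}, and the way Lemma~\ref{lem:metric} turns it into a bound on distances follows these two works. Such guarantees do not directly bound the social cost, because an optimal committee may give a group far more than its entitlement. Our upper bound supplies the charging argument that controls this gain. Our lower bounds hide a set of agents among the leaves of a binary tree, an idea used by \citet{BCFRSS24} for the closest-member cost.

Weighted sums of sorted utilities go back to \citet{Thiele95}, and were studied for general utilities by \citet{SFL16}. \citet{BSS18} give approximation algorithms for the cost version, including harmonic weights, when all distances are known. We are not aware of an earlier analysis of the metric distortion of this family.

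\section{Preliminaries}\label{sec:prelim}

Write $[p]=\{1,\dots,p\}$. An instance consists of:
\begin{itemize}
\item a set $N$ of $n\ge2$ \emph{agents} and a set $A$ of $m$ \emph{alternatives};
\item a pseudometric $d$ on $N\cup A$;
\item a committee size $k$ with $1\le k<m$;
\item for each agent $i$, a ranking of $A$ in non-decreasing order of $d(i,\cdot)$, with arbitrary tie-breaking.
\end{itemize}

A \emph{weight sequence} is an infinite sequence $w_1\ge w_2\ge\dots\ge0$ with $w_1>0$; the same sequence is used for every committee size. A \emph{committee} is a set $C\subseteq A$ of size $k$. Let $d_q(i,C)$ be the distance from agent $i$ to her $q$-th closest member of $C$. The \emph{cost} of $i$ and the \emph{social cost} are
\[
c_i(C)=\sum_{q=1}^k w_q\,d_q(i,C)
\qquad\text{and}\qquad
\SC(C)=\sum_{i\in N}c_i(C).
\]
A (randomized) \emph{rule} maps $k$ and the rankings to a (random) committee. Its \emph{distortion} for given $w$, $k$, and $n$ is the supremum, over all instances with these parameters, of its expected social cost divided by $\min_C \SC(C)$. We read $0/0$ as $1$, and $a/0$ as $+\infty$ for $a>0$.

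For a fixed $k$ and $x\in\{0,\dots,k\}$, let
\[
G(x)=w_{x+1}+\dots+w_k.
\]
This is the cost of an agent who has $x$ members at distance $0$ and the others at distance $1$. We extend $G$ to $[0,k]$ by linear interpolation. It is non-increasing and convex, and $G(x)\ge(k-x)w_k$. Let $x_i(C,t)$ be the number of members of $C$ within distance $t$ of agent $i$. Since $d_q(i,C)>t$ exactly when $q>x_i(C,t)$, we have
\begin{equation}\label{eq:layers}
c_i(C)=\int_0^\infty G\big(x_i(C,t)\big)\,dt.
\end{equation}

Suppose that $w_k>0$. For integers $1\le q\le x\le k$, define
\[
B(q,x)=G(x)+\frac{k}{q}\,(x-q+1)\,w_k
\qquad\text{and}\qquad
R(q,x)=\frac{w_q+\dots+w_x}{B(q,x)}.
\]
The \emph{minority premium} is
\[
\Gamma_{k,n}(w)=\max\big\{R(q,x):\ (k+1)/n\le q\le x\le k\big\}.
\]
It is at least $R(k,k)=1$. If $w_k=0$, we set $\Gamma_{k,n}(w)=+\infty$. To interpret it, think of a remote group containing about a $q/k$ fraction of the agents, whose number of seats is raised from $q-1$ to $x$. The numerator of $R(q,x)$ is what each agent in the group saves. The denominator is what she still pays, plus her share of the loss of the electorate at the rate $w_k$ per agent and seat.

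Finally, $w$ is \emph{$K$-doubling} if $w_q\le Kw_{2q}$ for all $q\ge1$, and \emph{doubling} if this holds for some $K$. A doubling sequence has only positive terms. The sequence $q^{-\gamma}$ is $2^\gamma$-doubling.

\section{Large Distortion With Rapidly Decaying Weights}\label{sec:lower}

We start with the impossibility results. Both use a profile with many identical districts. In one of them, the agents' preferences among their local alternatives are strong, but the rule cannot tell which district this is.

\begin{lemma}\label{lem:tree}
Let $h,r\ge1$ be integers with $L=2^h r\le n$. Let $s,y_1,\dots,y_h$ be non-negative integers with $rs+\sum_{j=1}^h y_j\le k$. Then the distortion of every (even randomized) rule is at least
\[
\frac{G(k/L)}{2\left(G(s)+\sum_{j=1}^h 2^{h-j}G(y_j)\right)}.
\]
\end{lemma}

\begin{proof}
Take a complete binary tree of depth $h$, and call its leaves \emph{districts}. Each district consists of $r$ \emph{groups}, so there are $L$ groups. Each group has $k$ alternatives of its own, and either $b$ or $b+1$ agents, where $b=\floor{n/L}\ge1$. An agent ranks the alternatives of her group first, then the other alternatives of her district, and then the rest in non-decreasing order of the tree distance between their district and hers.

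For a district $D$, we partition the agents and alternatives into the following clusters:
\begin{itemize}
\item Each of the $r$ groups of $D$ is a cluster.
\item For $j\in[h]$, the $2^{h-j}$ districts whose path from the root first differs from that of $D$ at the $j$-th edge form a single cluster $X_j$.
\end{itemize}
Let $d_D$ be $0$ within clusters and $1$ between clusters. Every agent ranks the alternatives of her own cluster above all others, so each $d_D$ is consistent with the profile.

Consider any committee, and let $a_g$ be the number of its members from group $g$. Under $d_D$, every agent in a group $g$ of $D$ has cost $G(a_g)$. Hence, the average of the social cost over the $2^h$ choices of $D$ is at least
\[
\frac{b}{2^h}\sum_g G(a_g)\ \ge\ br\,G(k/L),
\]
by convexity and $\sum_g a_g=k$. Taking expectations, there is a district $D$ for which the expected social cost of the rule under $d_D$ is at least $br\,G(k/L)$.

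Now choose $s$ alternatives from each group of $D$ and $y_j$ alternatives from each $X_j$, and complete the committee arbitrarily. Every group has at most $2b$ agents, and $X_j$ contains $2^{h-j}r$ groups. So this committee has social cost at most $2br\big(G(s)+\sum_j2^{h-j}G(y_j)\big)$ under $d_D$.
\end{proof}

A tree of constant depth already rules out the sequences that are not doubling.

\begin{theorem}\label{thm:nondoubling}
Let $w_q>0$, $12q\le k\le16q$, and $n\ge32$. The distortion of every (even randomized) rule is at least $w_q/(1792\,w_{2q})$. In particular, if $w$ is not doubling, no rule has distortion bounded over all $k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tree} with $h=5$, $r=1$, and $s=y_1=\dots=y_5=2q$. The numerator is $G(k/32)\ge G(q/2)\ge qw_q/2$. The denominator is $64\,G(2q)\le 64\cdot14q\,w_{2q}$.
\end{proof}

For doubling sequences, we need a few elementary estimates.

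\begin{lemma}\label{lem:doubling}
Let $w$ be $K$-doubling, and let $\kappa=\log_2K$. Then:
\begin{itemize}
\item[(a)] $w_a\le K(b/a)^\kappa\,w_b$ for all integers $1\le a\le b$;
\item[(b)] $xw_x\le K\big(G(x)+kw_k\big)$ for all $x\in[k]$;
\item[(c)] $R(q,x)\le K^4$ whenever $x<8q$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $j=\ceil{\log_2(b/a)}$. Then $w_a\le K^jw_{2^ja}\le K^jw_b$ and $K^j\le K(b/a)^\kappa$.

For (b), if $2x\le k$, then $G(x)\ge xw_{2x}\ge xw_x/K$. Otherwise, $xw_x\le Kxw_{2x}\le Kkw_k$.

For (c), the numerator of $R(q,x)$ is at most $(x-q+1)w_q\le K^4(x-q+1)w_{16q}$. If $16q\le k$, then $B(q,x)\ge G(x)\ge8q\,w_{16q}\ge(x-q+1)w_{16q}$. Otherwise, $B(q,x)\ge(x-q+1)w_k\ge(x-q+1)w_{16q}$.
\end{proof}

We can now prove the main lower bound. The point is that the clusters $X_j$ shrink geometrically, while the optimal committee can give them polynomially decreasing shares of the seats. So the average cost of their agents does not grow with the depth of the tree.

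\begin{theorem}\label{thm:lower}
For every $K\ge1$, there is a constant $c_K>0$ such that, for every $K$-doubling sequence $w$ and all $k$ and $n$, the distortion of every (even randomized) rule is at least $c_K\,\Gamma_{k,n}(w)$.
\end{theorem}

\begin{proof}
Let $(q,x)$ attain the maximum in the definition of $\Gamma_{k,n}(w)$, and write $B=B(q,x)$.

\paragraph{Case 1: $x<8q$.} By Lemma~\ref{lem:doubling}(c), $\Gamma_{k,n}(w)\le K^4$. Every rule has distortion at least $1$, so any $c_K\le K^{-4}$ works.

\paragraph{Case 2: $x\ge8q$.} Here $x-q+1\ge x/2$, and therefore
\begin{equation}\label{eq:B}
B\ \ge\ G(x)+\frac{x}{2q}\,kw_k\ \ge\ G(x)+kw_k.
\end{equation}
We apply Lemma~\ref{lem:tree} with
\[
h=\floor{\log_2(x/q)},\qquad r=\floor{k/x},\qquad s=\floor{x/2},\qquad y_j=\left\lfloor\frac{k}{2j(j+1)}\right\rfloor.
\]
We have $k/(4q)\le L\le k/q<n$, as well as $rs\le k/2$ and $\sum_jy_j\le k/2$. So the conditions of the lemma hold. We bound the three terms in its conclusion.

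First, $8q\le k$ gives $G(4q)\ge4q\,w_{8q}\ge4q\,w_q/K^3$. Since $k/L\le4q$, it follows that
\[
w_q+\dots+w_x\ \le\ 4q\,w_q+G(4q)\ \le\ (1+K^3)\,G(k/L).
\]
Second, $w_{s+1}\le Kw_{2s+2}\le Kw_x$. By Lemma~\ref{lem:doubling}(b) and \eqref{eq:B},
\[
G(s)\ \le\ G(x)+Kxw_x\ \le\ (1+K^2)\,B.
\]
Third, $k/(y_j+1)\le2j(j+1)$, so Lemma~\ref{lem:doubling}(a) gives $G(y_j)\le kw_{y_j+1}\le K(2j(j+1))^\kappa\,kw_k$. The series $\sigma=K\sum_{j\ge1}2^{-j}(2j(j+1))^\kappa$ converges and depends only on $K$. Using $2^h\le x/q$ and \eqref{eq:B},
\[
\sum_{j=1}^h2^{h-j}G(y_j)\ \le\ \sigma\,\frac{x}{q}\,kw_k\ \le\ 2\sigma B.
\]
Altogether, the distortion is at least
\[
\frac{w_q+\dots+w_x}{2(1+K^3)(1+K^2+2\sigma)\,B}
=\frac{\Gamma_{k,n}(w)}{2(1+K^3)(1+K^2+2\sigma)}.\qedhere
\]
\end{proof}

\section{Optimal Distortion With Proportional Representation}\label{sec:upper}

Next, we match Theorem~\ref{thm:lower} using the \EAR{} rule of \citet{AL20}, shown in Algorithm~\ref{alg:ear}. Every agent has one unit of money. In round $\tau$, she is willing to pay for her $\tau$ most preferred alternatives, which form the set $T_i(\tau)$. The price of a seat is slightly more than $n/(k+1)$, so at most $k$ alternatives are bought. With any efficient way of splitting the payments, the rule runs in polynomial time.

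\begin{algorithm}[ht]
$W\leftarrow\varnothing$, \ $Q\leftarrow\frac{n+1/k}{k+1}$, and give every agent a budget of $1$\;
\For{$\tau=1,\dots,m$}{
  \While{there is $a\notin W$ such that the agents $i$ with $a\in T_i(\tau)$ have total budget at least $Q$}{
    Add $a$ to $W$ and charge these agents $Q$ in total, keeping all budgets non-negative\;
  }
}
Add arbitrary alternatives to $W$ until $|W|=k$, and output $W$\;
\caption{\EAR}
\label{alg:ear}
\end{algorithm}

We use only the following property of the output. It is the Droop-quota form of the axiom that \citet{BP23} call rank-PJR, and we include its proof for completeness.

\begin{lemma}\label{lem:pjr}
Let $W$ be the output of \EAR. Let $\ell\in[k]$, $\tau\in[m]$, and $S\subseteq N$ be such that $|S|>\ell n/(k+1)$ and $\left|\bigcap_{j\in S}T_j(\tau)\right|\ge\ell$. Then $W$ contains at least $\ell$ alternatives of $\bigcup_{j\in S}T_j(\tau)$.
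\end{lemma}

\begin{proof}
By integrality, $|S|\ge(\ell n+1)/(k+1)\ge\ell Q$. Suppose that fewer than $\ell$ alternatives of the union have been bought by the end of round $\tau$. The agents in $S$ have paid only for such alternatives, so they still hold at least $|S|-(\ell-1)Q\ge Q$. Moreover, some alternative of the intersection has not been bought. This contradicts the termination of round $\tau$.
\end{proof}

We compare $W$ with an arbitrary committee $O$, one distance at a time. Fix $t\ge0$. For $o\in O$, let $S_o$ be the set of agents within distance $t$ of $o$. For each agent $i$, define
\[
x_i=x_i(O,t),\qquad
n_i=\max\{|S_o|:\ o\in O,\ i\in S_o\},\qquad
q_i=\left\lceil\frac{(k+1)\,n_i}{n}\right\rceil,
\]
where $n_i=n$ if $x_i=0$. Thus $x_i$ is the number of seats that $O$ places near $i$, and $q_i-1$ is the number of seats that a group of $n_i$ agents can afford. The next lemma shows that $W$ delivers the smaller of these two numbers at a somewhat larger distance. It also limits how often $x_i$ can be large relative to $n_i$.

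\begin{lemma}\label{lem:metric}
For every agent $i$, we have $x_i(W,7t)\ge\min\{x_i,q_i-1\}$. In addition, $\sum_{i\in N}x_i/n_i\le k$.
\end{lemma}

\begin{proof}
Let $\ell=\min\{x_i,q_i-1\}$; we may assume that $\ell\ge1$. Choose $o\in O$ with $i\in S_o$ and $|S_o|=n_i$, and write $S=S_o$. By the definition of $q_i$, we have $|S|>\ell n/(k+1)$. Any two agents in $S$ are within distance $2t$ of each other.

Let $Y$ be a set of $\ell$ members of $O$ within distance $t$ of $i$. They are within distance $3t$ of every agent in $S$. Let $\tau$ be the smallest integer such that $Y\subseteq T_j(\tau)$ for all $j\in S$. We make three observations:
\begin{itemize}
\item Some agent $j^*\in S$ ranks an alternative of $Y$ in position $\tau$. So all of $T_{j^*}(\tau)$ lies within distance $3t$ of $j^*$.
\item Consequently, every $j\in S$ has at least $\tau$ alternatives within distance $5t$. So all of $T_j(\tau)$ lies within distance $5t$ of $j$.
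\item Consequently, all of $\bigcup_{j\in S}T_j(\tau)$ lies within distance $7t$ of $i$.
\end{itemize}
By Lemma~\ref{lem:pjr}, this union contains at least $\ell$ members of $W$, which proves the first claim.

For the second claim, agent $i$ belongs to $S_o$ for exactly $x_i$ members $o$, and each of these sets has size at most $n_i$. Hence,
\[
\sum_{i\in N}\frac{x_i}{n_i}\ \le\ \sum_{o\in O}\ \sum_{i\in S_o}\frac1{|S_o|}\ \le\ k.\qedhere
\]
\end{proof}

We are ready to bound the distortion.

\begin{theorem}\label{thm:upper}
For every weight sequence $w$ and all $k$ and $n$, the distortion of \EAR{} is at most $7+14\,\Gamma_{k,n}(w)$. If $qw_q\le\lambda\,kw_k$ for all $q\in[k]$, it is also at most $7+7\lambda$.
\end{theorem}

\begin{proof}
We may assume that $w_k>0$, since otherwise both statements are vacuous. Write $\Gamma=\Gamma_{k,n}(w)$, let $O$ be an optimal committee, and fix $t\ge0$. Assign to each agent $i$ the charge
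\[
z_i=G(x_i)+w_k\left(\frac{n\,x_i}{n_i}-k\right).
\]
Since $n_i\le n$ and $G(x_i)\ge(k-x_i)w_k$, we have $z_i\ge0$. By the second claim of Lemma~\ref{lem:metric},
\begin{equation}\label{eq:charges}
\sum_{i\in N}z_i\ \le\ \sum_{i\in N}G(x_i).
\end{equation}
Let $e_i=G(x_i(W,7t))-G(x_i)$. We will show that $e_i\le\Gamma\,(G(x_i)+z_i)$, and that $e_i\le\lambda z_i$ under the additional assumption. Write $x=x_i$ and $q=q_i$.

\paragraph{Case 1: $x<q$.} By Lemma~\ref{lem:metric}, $x_i(W,7t)\ge x$. So $e_i\le0$, and both inequalities hold.

\paragraph{Case 2: $x\ge q$.} By Lemma~\ref{lem:metric}, $e_i\le G(q-1)-G(x)=w_q+\dots+w_x$. The definition of $q$ gives $(k+1)/q\le n/n_i$, and thus
\begin{equation}\label{eq:key}
\frac{k}{q}\,(x-q+1)\,w_k
=\frac{(k-x)\,w_k}{q}+w_k\left(\frac{(k+1)\,x}{q}-k\right)
\ \le\ z_i.
\end{equation}
As $n_i\ge1$, we have $(k+1)/n\le q\le x\le k$, so $R(q,x)\le\Gamma$. By \eqref{eq:key},
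\[
e_i\ \le\ \Gamma\,B(q,x)\ \le\ \Gamma\,\big(G(x)+z_i\big).
\]
Under the additional assumption, $w_q\le\lambda\,(k/q)\,w_k$. Then \eqref{eq:key} gives $e_i\le(x-q+1)\,w_q\le\lambda z_i$.

\medskip
Summing over the agents and using \eqref{eq:charges}, we obtain, for every $t\ge0$,
\begin{equation}\label{eq:scale}
\sum_{i\in N}G\big(x_i(W,7t)\big)\ \le\ (1+2\Gamma)\sum_{i\in N}G\big(x_i(O,t)\big).
\end{equation}
Under the additional assumption, the same holds with the factor $1+\lambda$. By \eqref{eq:layers}, the sum on the left integrates to $\SC(W)/7$ and the sum on the right integrates to $\SC(O)$.
\end{proof}

Combining the upper and lower bounds gives our main result.

\begin{theorem}\label{thm:main}
For every weight sequence $w$, the following are equivalent:
\begin{itemize}
\item[(i)] Some (possibly randomized) rule has distortion bounded over all $k$ and $n$.
\item[(ii)] $\sup_{k,n}\Gamma_{k,n}(w)<\infty$.
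\item[(iii)] \EAR{} has distortion bounded over all $k$ and $n$.
\end{itemize}
Moreover, if $w$ is $K$-doubling, then the optimal deterministic distortion, the optimal randomized distortion, and the distortion of \EAR{} are all $\Theta(\Gamma_{k,n}(w))$, with constants that depend only on $K$.
\end{theorem}

\begin{proof}
If (i) holds, then $w$ is doubling by Theorem~\ref{thm:nondoubling}, and (ii) follows from Theorem~\ref{thm:lower}. Theorem~\ref{thm:upper} shows that (ii) implies (iii), and (iii) is a special case of (i). The last statement follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}, because $\Gamma_{k,n}(w)\ge1$.
\end{proof}

\section{A Threshold at Harmonic Weights}\label{sec:threshold}

It remains to see what the characterization says about familiar weights. For $w_q=q^{-\gamma}$ with $\gamma\le1$, the product $qw_q$ is non-decreasing, so Theorem~\ref{thm:upper} applies with $\lambda=1$.

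\begin{corollary}\label{cor:constant}
For $w_q=q^{-\gamma}$ with $0\le\gamma\le1$, the distortion of \EAR{} is at most $14$.
\end{corollary}

Rules that return the $k$ favorite alternatives of one agent, as the efficient rules of \citet{KK22} and \citet{CSV22} for $q>k/2$ and general $n$ do, cannot achieve this. With harmonic weights and two equal parties at distance $1$, such a rule pays $\frac n2\sum_{q=1}^k 1/q$. Splitting the seats evenly costs at most $n\,G(\floor{k/2})\le n$.

Beyond $\gamma=1$, the distortion is polynomial.

\begin{theorem}\label{thm:power}
For $w_q=q^{-\gamma}$ with a fixed $\gamma>1$, the optimal distortion of both deterministic and randomized rules is $\Theta\big(\min\{n,k\}^{(\gamma-1)^2/\gamma}\big)$.
\end{theorem}

\begin{proof}
Let $u=\min\{n,k\}$ and $\theta=(\gamma-1)^2/\gamma$. By Theorem~\ref{thm:main}, it suffices to show that $\Gamma_{k,n}(w)=\Theta(u^\theta)$. All hidden constants depend only on $\gamma$.

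For the upper bound, let $(k+1)/n\le q\le x\le k$. By Lemma~\ref{lem:doubling}(c), we may assume that $x\ge8q$. Then \eqref{eq:B} and Lemma~\ref{lem:doubling}(b) show that $B(q,x)$ is both $\Omega(x^{1-\gamma})$ and $\Omega(k^{1-\gamma}x/q)$. Multiplying these bounds with exponents $1/\gamma$ and $1-1/\gamma$ eliminates $x$:
\[
B(q,x)=\Omega\big(k^{-\theta}q^{-(\gamma-1)/\gamma}\big).
\]
The numerator of $R(q,x)$ is $O(q^{1-\gamma})$. Hence, $R(q,x)=O((k/q)^\theta)$, and $k/q\le u$.

For the lower bound, take $q=\ceil{(k+1)/n}=\floor{k/n}+1$ and $x=\ceil{q^{1/\gamma}k^{1-1/\gamma}}$. Then $q\le x\le k$ and $k/q\ge u/2$. Since $\Gamma_{k,n}(w)\ge1$, we may assume that $u$ is large enough that $x\ge2q$. The numerator of $R(q,x)$ is then at least $q(2q)^{-\gamma}$. Since $x^\gamma\le2^\gamma qk^{\gamma-1}$,
\[
B(q,x)\ \le\ \frac{x^{1-\gamma}}{\gamma-1}+\frac{k^{1-\gamma}x}{q}\ =\ O(x^{1-\gamma}).
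\]
Thus $R(q,x)=\Omega((x/q)^{\gamma-1})=\Omega((k/q)^\theta)=\Omega(u^\theta)$.
\end{proof}

For example, the objective that apportions seats by the square roots of the party sizes has optimal distortion $\Theta(\sqrt{\min\{n,k\}})$. Theorem~\ref{thm:main} also locates the threshold on a finer scale.

\begin{corollary}\label{cor:fine}
If $\sum_qw_q<\infty$, no rule has distortion bounded over all $k$ and $n$. For $w_q=1/(q\ln^\beta(eq))$ with $\beta\ge0$, bounded distortion is possible if and only if $\beta\le1$.
\end{corollary}

\begin{proof}
Let $w$ be summable. By Theorem~\ref{thm:nondoubling}, we may assume that all its terms are positive. Since $w$ is non-increasing, $kw_k\to0$. For a fixed $x$ and $n=k+1$, it follows that
\[
\liminf_{k\to\infty}\Gamma_{k,n}(w)\ \ge\ \lim_{k\to\infty}R(1,x)\ \ge\ \frac{w_1}{\sum_{j>x}w_j}.
\]
The right-hand side is unbounded in $x$, so Theorem~\ref{thm:main} gives the first claim. This covers $\beta>1$.

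Now let $\beta\le1$, and write $\Lambda(v)=\ln(ev)$. The sequence is doubling, so by Lemma~\ref{lem:doubling}(c) it suffices to bound $R(q,x)$ when $y=x/q\ge8$. Let $\rho=\Lambda(k)/\Lambda(q)$. The numerator of $R(q,x)$ is at most $(1+\ln y)\Lambda(q)^{-\beta}$, and \eqref{eq:B} gives $B(q,x)\ge\frac{y}{2\rho}\Lambda(q)^{-\beta}$. Therefore, $R(q,x)\le2\rho(1+\ln y)/y$, which is bounded if $\rho\le1000$ or $y\ge\rho^2$. In the remaining case,
\[
\Lambda(x+1)\ \le\ \Lambda(q)+\ln(2y)\ \le\ (2+2\ln\rho)\,\Lambda(q)\ \le\ \sqrt\rho\,\Lambda(q).
\]
Comparing the sum $G(x)$ with an integral, we get
\[
B(q,x)\ \ge\ G(x)\ \ge\ \int_{\sqrt\rho\,\Lambda(q)}^{\rho\,\Lambda(q)}v^{-\beta}\,dv\ \ge\ \frac{\ln\rho}{2}\,\Lambda(q)^{-\beta}.
\]
Hence, $R(q,x)\le2(1+2\ln\rho)/\ln\rho\le5$.
\end{proof}

\section{Extensions and Open Problems}\label{sec:discussion}

We characterized the Thiele costs that can be approximated within a constant factor from rankings, and found the order of the optimal distortion for every doubling sequence. In all these cases, proportional representation is asymptotically the best that a rule can do, even when the objective would prefer to give small groups more.

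The arguments extend in two directions. First, inequality \eqref{eq:scale} holds separately at each distance. Integrating it against $p\,t^{p-1}\,dt$ shows that, if distances are raised to a fixed power $p>0$ in the cost, the distortion is at most $7^p(1+2\Gamma_{k,n}(w))$. Our lower bounds use only the distances $0$ and $1$, so Theorem~\ref{thm:main} holds for these costs too, with constants that also depend on $p$.

Second, Lemma~\ref{lem:metric} gives a guarantee in the model of \citet{CSV22}, including the range in which its distortion is unbounded. Fix $q\le x\le k$, a committee $O$, and $t\ge0$. An agent with $d_x(i,O)\le t$ and $d_q(i,W)>7t$ must have $x_i\ge x$ and $q_i\le q$, and hence $x_i/n_i\ge x(k+1)/(qn)$. Since $\sum_ix_i/n_i\le k$, such agents make up less than a $q/x$ fraction of the electorate.

The main remaining question is the best constant for harmonic weights. Over all $k$, the optimal deterministic distortion is at least $3$, because of the case $k=1$~\citep{ABEPS18}, and at most $14$. For sequences that are not doubling, we show that the distortion is unbounded, but do not determine its rate of growth. Weights that depend on $k$, or are not monotone, also lie outside our characterization. Finally, the lower bounds of \citet{CSV22} hold on the line, whereas ours use many equidistant clusters, and we do not know whether the threshold moves in low-dimensional spaces.

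\end{document}
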